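# A short proof that μ-AECs are the accessible categories of monomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boney, Grossberg, Lieberman, Rosický and Vasey proved that μ-abstract elementary classes are, up to equivalence, exactly the accessible categories whose morphisms are monomorphisms. We prove this from the definitions, with the same cardinal bounds. The target class is defined by a local condition: every subset of size less than μ lies in a copy of one of a fixed set of one-generated algebras. The Löwenheim–Skolem axiom then needs no category theory. The proof uses no change of accessibility index, no structure theorem for presentable objects, and no infinitary logic. We also show that the bound on the Löwenheim–Skolem number is optimal.

## 1. The theorem

Throughout, $\mu$ is an infinite regular cardinal, and **small** means "of cardinality less than $\mu$". Languages are one-sorted, and all arities are less than $\mu$. An *embedding* is an isomorphism onto a substructure, and $\mathrm{Emb}(L)$ is the category of $L$-structures and embeddings. We write $|M|$ for the cardinality of $M$. A poset is *$\kappa$-directed* if every subset of size less than $\kappa$ has an upper bound. In particular, it is nonempty.

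A **$\mu$-AEC** [BGLRV, Definition 2.2] is a class $\mathcal K$ of $L$-structures with a partial order $\le$ such that $M\le N$ implies that $M$ is a substructure of $N$. Both $\mathcal K$ and $\le$ are invariant under isomorphisms, and the following axioms hold.

* **(Coh)** If $M_0\subseteq M_1$ and $M_0,M_1\le N$, then $M_0\le M_1$.
* **(Un)** The union $M$ of a $\mu$-directed $\le$-system $(M_i)$ belongs to $\mathcal K$, and $M_i\le M$ for all $i$. If $M_i\le N$ for all $i$, then $M\le N$.
* **(LS)** There is a cardinal $\lambda=\lambda^{<\mu}\ge |L|+\mu$ such that every subset $Z$ of every $M\in\mathcal K$ lies in some $N\le M$ with $|N|\le |Z|^{<\mu}+\lambda$.

The least such $\lambda$ is $\mathrm{LS}(\mathcal K)$. We regard $\mathcal K$ as a category whose morphisms are the embeddings $f:M\to N$ with $f[M]\le N$.

Let $\kappa$ be regular. An object $A$ of a locally small category is **$\kappa$-presentable** if $\mathrm{Hom}(A,-)$ preserves $\kappa$-directed colimits. When all morphisms are monic, this says just that every arrow from $A$ into a $\kappa$-directed colimit factors through a leg of the colimit cocone. Essential uniqueness of the factorization is automatic, because the legs are monic.

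A category is **$\kappa$-accessible** if it has $\kappa$-directed colimits and a set $\mathcal A$ of $\kappa$-presentable objects such that every object is a $\kappa$-directed colimit of members of $\mathcal A$. If all morphisms are monic, $\mathcal A$ contains a copy of every $\kappa$-presentable object: the identity of such an object factors through a leg, and that leg is then an isomorphism.

**Theorem** ([BGLRV, Lemma 4.2 and Theorems 4.3 and 4.10]).

**(a)** *Let $\mathcal K$ be a $\mu$-AEC and let $\lambda$ be as in* (LS), *for example $\lambda=\mathrm{LS}(\mathcal K)$. Then $\mathcal K$ is $\lambda^+$-accessible, it has $\mu$-directed colimits, and all its morphisms are monic. Its $\lambda^+$-presentable objects are exactly the models of size at most $\lambda$.*

**(b)** *Let $\mathcal C$ be a $\mu$-accessible category in which all morphisms are monic. Let $\mathcal A$ be a set of representatives of its $\mu$-presentable objects, and let $\nu$ be the number of arrows between members of $\mathcal A$. Then $\mathcal C$ is equivalent to a $\mu$-AEC $\mathcal K$ with*
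$$\mathrm{LS}(\mathcal K)=(\mu+\nu)^{<\mu}.$$
*The language of $\mathcal K$ is finitary, and its order is the substructure relation.*

## 2. Earlier proofs and what is new

The connection between AECs and accessible categories was found independently by Lieberman [L] and by Beke and Rosický [BR]. The theorem above is due to [BGLRV]. It is also presented in Vasey's survey [V, §3], and it is quoted in this form in [LRV2, §2] and [B].

Part (a) was already elementary. We follow Lieberman's argument, as [BGLRV] does, and write it out so that the paper is complete. The substance of the theorem is part (b), and in particular the axiom (LS).

The proof of (b) in [BGLRV] embeds $\mathcal C$ in a presheaf category by [AR, 2.8] and regards the image as a class of many-sorted algebras. To enclose a set of size $\alpha\ge\mu$ in a model of the required size, it puts $\kappa=(\alpha^{<\mu})^+$ and takes four steps.

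1. It verifies the sharp inequality $\mu\trianglelefteq\kappa$ [AR, 2.13(4)].
2. It deduces that $\mathcal C$ is $\kappa$-accessible, by the change-of-index theorem (see [MP, 2.3.10]). So the set lies in a $\kappa$-presentable subobject.
3. It writes that subobject as a $\mu$-directed colimit of fewer than $\kappa$ many $\mu$-presentable objects, by [MP, 2.3.11].
4. It counts the elements of that colimit.

A second route passes through logic. One axiomatizes $\mathcal C$ in $L_{\infty,\mu}$ (see [LRV1, §4]) and applies the infinitary downward Löwenheim–Skolem theorem. To get the stated bound, one must also control the size of the axiomatization. Cox's recent characterization of accessible categories by a Löwenheim–Skolem property likewise starts from an axiomatization theorem [C, Theorem 4.2].

**What is new.** We construct the $\mu$-AEC first, by a condition that mentions neither colimits nor formulas, and only then compare it with $\mathcal C$. Two observations make this work.

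* Membership in the class is tested on small subsets. So a set closed under a choice of witnesses is already a model. This gives (LS).
* Each witness is generated by one element. So the witnesses inside a model automatically form a $\mu$-directed poset. This shows that every model comes from $\mathcal C$.

The theorems used in steps 1–3 are neither cited nor reproved in the argument. In proving (b), we never consider presentability at a cardinal other than $\mu$. We therefore need no colimits of subdiagrams, no estimates of their presentability, and no elimination of retracts.

The individual tools are classical. The functor $E$ below is the restricted Yoneda functor used in [BGLRV], made one-sorted by the standard device of adjoining a zero. Its full faithfulness is the usual calculation for Ind-completions (compare [AR, 2.26]). Lemma 2 is the Skolem closure argument, which is also one ingredient of the change-of-index theorem and of [BGLRV, Proposition 4.11]. Local classes imitate notions such as "locally cyclic" in group theory.

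## 3. Two elementary lemmas

**Lemma 1 (gluing).** *Let $(e_i:M_i\to M)$ be a cocone on a $\mu$-directed diagram in $\mathrm{Emb}(L)$. If the images of the $e_i$ cover $M$, then the cocone is a colimit in $\mathrm{Emb}(L)$.*

*Proof.* Let $(g_i:M_i\to N)$ be another cocone. The embeddings $g_ie_i^{-1}:e_i[M_i]\to N$ extend one another as $i$ increases. Their union is the unique map $g:M\to N$ with $ge_i=g_i$ for all $i$. It is an embedding because every small subset of $M$ lies in a single $e_i[M_i]$. ∎

**Lemma 2 (closing off).** *Let $\theta=\theta^{<\mu}\ge\mu$. Suppose that $P$ assigns to each small subset $s$ of a set $M$ a subset $P(s)\subseteq M$ of size at most $\theta$. Then every $Z\subseteq M$ of size at most $\theta$ lies in a set $N\subseteq M$ of size at most $\theta$ such that $P(s)\subseteq N$ for all small $s\subseteq N$.*

*Proof.* For $\alpha<\mu$, put
$$Z_\alpha=Z\cup\bigcup\{P(s): s\text{ is a small subset of }Z_\beta\text{ for some }\beta<\alpha\}.$$
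These sets increase with $\alpha$, and by induction they have size at most $\theta$. Let $N$ be their union. By regularity, each small $s\subseteq N$ lies in some $Z_\beta$, so $P(s)\subseteq Z_{\beta+1}\subseteq N$. ∎

We use one identity of cardinal arithmetic: $(\kappa^{<\mu})^{<\mu}=\kappa^{<\mu}$ for $\kappa\ge\mu$. It holds because, by regularity, a sequence of fewer than $\mu$ small subsets of $\kappa$ is coded by its length and one small subset of $\mu\times\kappa$. In particular, if $\lambda=\lambda^{<\mu}\ge\mu$, then $\theta=|Z|^{<\mu}+\lambda$ satisfies $\theta^{<\mu}=\theta$ for every set $Z$.

## 4. Proof of (b)

### Local classes

Let $\mathcal S$ be a set of $L$-structures. A **patch** of an $L$-structure $M$ is a substructure isomorphic to a member of $\mathcal S$. Put
$$\mathrm{Loc}(\mathcal S)=\{M:\text{every small subset of }M\text{ lies in a patch of }M\}.$$

**Proposition 3.** *Let $\lambda=\lambda^{<\mu}\ge|L|+\mu$, and suppose that all members of $\mathcal S$ have size at most $\lambda$. Then $\mathrm{Loc}(\mathcal S)$, ordered by substructure, is a $\mu$-AEC with Löwenheim–Skolem number at most $\lambda$.*

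*Proof.* The class is closed under isomorphisms. A small subset of a $\mu$-directed union lies in one term of the union, so the class is closed under such unions. Since the order is $\subseteq$, only (LS) remains.

Given $Z\subseteq M\in\mathrm{Loc}(\mathcal S)$, choose a patch $P(s)\supseteq s$ for each small $s\subseteq M$. Apply Lemma 2 with $\theta=|Z|^{<\mu}+\lambda$. The resulting set $N\supseteq Z$ has size at most $\theta$ and satisfies
$$s\subseteq P(s)\subseteq N\qquad\text{for every small }s\subseteq N.$$
This shows both that $N$ is a substructure of $M$ and that $N\in\mathrm{Loc}(\mathcal S)$. ∎

### The functor

Let $\mathcal C,\mathcal A,\nu$ be as in (b). The language $L$ has a constant $0$ and, for each arrow $h$ between members of $\mathcal A$, a unary operation $x\mapsto x\cdot h$. For an object $X$ of $\mathcal C$, define an $L$-structure by
$$EX=\{0\}\sqcup\bigsqcup_{A\in\mathcal A}\mathcal C(A,X),\qquad
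x\cdot h=\begin{cases}x\circ h&\text{if }x\ne0\text{ and }\operatorname{dom}x=\operatorname{cod}h,\\ 0&\text{otherwise.}\end{cases}$$
For $f:X\to Y$, let $Ef$ fix $0$ and send each arrow $x$ to $f\circ x$. This map preserves the operations by associativity, and it is injective because $f$ is monic. So $E$ is a functor $\mathcal C\to\mathrm{Emb}(L)$. Put
$$\mathcal K=\mathrm{Loc}(\{EA:A\in\mathcal A\}).$$

For $A\in\mathcal A$ we have $|EA|\le\nu+1=|L|$. By Proposition 3, $\mathcal K$ is a $\mu$-AEC with $\mathrm{LS}(\mathcal K)\le(\mu+\nu)^{<\mu}$. Equality holds because (LS) requires $\lambda=\lambda^{<\mu}\ge|L|+\mu$. As a category, $\mathcal K$ is a full subcategory of $\mathrm{Emb}(L)$.

We need two properties of $E$.

**(E1)** *For $A\in\mathcal A$, the algebra $EA$ is generated by $1_A$. Every embedding $\varphi:EA\to EY$ equals $Ey$ for a unique $y:A\to Y$.*

Each arrow $h\in EA$ equals $1_A\cdot h$, which gives the first claim. The only candidate for $y$ is $y=\varphi(1_A)$. It is nonzero because $\varphi$ is injective. It satisfies $y\cdot1_A=y$, so its domain is $A$. Finally, $\varphi(h)=\varphi(1_A\cdot h)=y\circ h$ for every arrow $h\in EA$.

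**(E2)** *If $(c_i:X_i\to X)$ is a $\mu$-directed colimit in $\mathcal C$, then the images of the $Ec_i$ cover $EX$, and $(Ec_i)$ is a colimit in $\mathrm{Emb}(L)$.*

Every arrow $A\to X$ with $A\in\mathcal A$ factors through some $c_i$, since $A$ is $\mu$-presentable. So the images cover $EX$, and Lemma 1 applies.

### The equivalence

*$E$ takes values in $\mathcal K$.* Write $X$ as a $\mu$-directed colimit $(c_i:A_i\to X)$ with $A_i\in\mathcal A$. By (E2), $EX$ is the $\mu$-directed union of the patches $Ec_i[EA_i]$. Hence $EX\in\mathcal K$.

*$E$ is full and faithful.* For the same colimit and any object $Y$, there are bijections
$$\mathcal C(X,Y)\;\cong\;\lim_i\mathcal C(A_i,Y)\;\cong\;\lim_i\mathcal K(EA_i,EY)\;\cong\;\mathcal K(EX,EY).$$
They come from the colimit property, (E1) and (E2), respectively. Their composite sends $f$ to the unique $\varphi$ with $\varphi\circ Ec_i=E(fc_i)$ for all $i$, and that is $Ef$.

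*$E$ is essentially surjective.* Let $M\in\mathcal K$. Its patches cover it. They are also $\mu$-directed under inclusion: given fewer than $\mu$ patches, choose a generator of each by (E1), and take a patch containing these generators.

For each patch $P$, choose $A_P\in\mathcal A$ and an embedding $e_P:EA_P\to M$ with image $P$. For $P\subseteq Q$, (E1) gives a unique arrow $d_{PQ}:A_P\to A_Q$ with $Ed_{PQ}=e_Q^{-1}e_P$. By uniqueness, these arrows form a $\mu$-directed diagram in $\mathcal C$. Let $X$ be its colimit.

The diagram $(EA_P,Ed_{PQ})$ in $\mathrm{Emb}(L)$ has colimit $M$ by Lemma 1, and it has colimit $EX$ by (E2). Hence $M\cong EX$.

Thus $E:\mathcal C\to\mathcal K$ is an equivalence. ∎

## 5. Proof of (a)

Morphisms of $\mathcal K$ are injective, so they are monic.

*Colimits.* Given a $\mu$-directed diagram $(M_i)$ in $\mathcal K$, let $(e_i:M_i\to M)$ be the colimit of the underlying sets. The $e_i$ are injective and their images cover $M$. Transport the structure of $M_i$ to $e_i[M_i]$. By invariance under isomorphisms, these images form a $\mu$-directed $\le$-system. By (Un), their union $M$ belongs to $\mathcal K$ and the $e_i$ are morphisms.

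For a cocone $(g_i:M_i\to N)$ in $\mathcal K$, Lemma 1 gives a unique embedding $g$ with $ge_i=g_i$ for all $i$. It is a morphism, since $g[M]=\bigcup_i g_i[M_i]\le N$ by (Un). So $\mu$-directed colimits exist and are covered by the images of their legs. This includes the $\lambda^+$-directed colimits, since $\lambda\ge\mu$.

*Presentability.* Let $A\in\mathcal K$ with $|A|\le\lambda$, and let $f:A\to M$ be a morphism into a $\lambda^+$-directed colimit $(e_i:M_i\to M)$. Then $f[A]\subseteq e_i[M_i]$ for some $i$. By (Coh), $f[A]\le e_i[M_i]$, so $f$ factors through $e_i$ in $\mathcal K$. Hence $A$ is $\lambda^+$-presentable. Up to isomorphism, there is only a set of such $A$.

*Generation.* Let $M\in\mathcal K$. By (LS) and $\lambda^{<\mu}=\lambda$, every subset of $M$ of size at most $\lambda$ lies in some $N\le M$ with $|N|\le\lambda$. So these models $N$ cover $M$, and by (Coh) they form a $\lambda^+$-directed $\le$-system. Its colimit is $M$. This proves that $\mathcal K$ is $\lambda^+$-accessible.

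If $M$ is itself $\lambda^+$-presentable, then $1_M$ factors through one of these $N$, so $|M|\le\lambda$. ∎

## 6. Complements

The proof of the theorem is complete, and it uses nothing from this section.

### Optimality of the bound

**Proposition 4.** *For every infinite cardinal $\nu$, there is a category $\mathcal C$ as in* (b), *with this value of $\nu$, such that every $\mu$-AEC $\mathcal K$ equivalent to $\mathcal C$ has $\mathrm{LS}(\mathcal K)\ge(\mu+\nu)^{<\mu}$.*

*Proof.* Let $\mathcal C$ be the poset of ordinals $\alpha\le\nu+1$, where $\nu+1$ now denotes the ordinal successor. Colimits are suprema. An element is $\mu$-presentable exactly when it is not a limit ordinal of cofinality at least $\mu$. Each such limit ordinal is the $\mu$-directed supremum of the successors below it. So $\mathcal C$ is $\mu$-accessible, and there are $\nu$ arrows between its $\mu$-presentable objects.

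Let $F:\mathcal C\to\mathcal K$ be an equivalence. Put $M=F(\nu+1)$, and let $M_\alpha$ be the image of the unique morphism $F\alpha\to M$. Every $N\le M$ is isomorphic to some $F\alpha$, so it equals $M_\alpha$. The $M_\alpha$ increase strictly, because the $F\alpha$ are pairwise non-isomorphic. Hence $|M|\ge\nu$.

Take $x\in M\setminus M_\nu$. The only $N\le M$ containing $x$ is $M$ itself, so (LS) gives $\mathrm{LS}(\mathcal K)\ge|M|\ge\nu$. Therefore $\mathrm{LS}(\mathcal K)=\mathrm{LS}(\mathcal K)^{<\mu}\ge(\mu+\nu)^{<\mu}$. ∎

### The concrete version

[BGLRV, Theorem 4.5] is a companion to (b) in which the underlying sets are prescribed. It also follows from the two lemmas, with no change of index.

**Proposition 5.** *Let $(\mathcal K,\le)$ satisfy all the axioms of a $\mu$-AEC except possibly* (LS). *Suppose that $\mathcal K$ is $\kappa$-accessible for a regular $\kappa\ge|L|+\mu$, and that its $\kappa$-presentable objects are $\kappa$-presentable in $\mathrm{Emb}(L)$. Then* (LS) *holds with $\lambda=\kappa^{<\mu}$.*

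*Proof.* Apply Lemma 2 with $\theta=\lambda$, taking $P(s)$ to be the set of values of the operations on tuples from $s$. It shows that every $L$-structure is the $\lambda^+$-directed union of its substructures of size at most $\lambda$. By Lemma 1 this union is a colimit, and it is $\kappa$-directed because $\kappa\le\lambda$. Factoring the identity shows that every $\kappa$-presentable object of $\mathrm{Emb}(L)$ has size at most $\lambda$.

The construction of colimits in §5 did not use (LS). So each $M\in\mathcal K$ is the union of a $\kappa$-directed $\le$-system $(M_i)_{i\in I}$ with $M_i\le M$ and $|M_i|\le\lambda$.

Given $Z\subseteq M$, choose at most $|Z|$ indices whose models cover $Z$. Apply Lemma 2 to $I$, with $P(s)$ consisting of one upper bound of $s$. This extends the chosen indices to a $\mu$-directed set $J\subseteq I$ of size at most $|Z|^{<\mu}+\lambda$. Then $\bigcup_{i\in J}M_i$ contains $Z$, has size at most $|Z|^{<\mu}+\lambda$, and is $\le M$ by (Un). ∎
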